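\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\flag}{F\ell}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Singularities of Hessenberg Schubert varieties}
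\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular semisimple Hessenberg variety is smooth and is paved by affine cells, whose closures are called Hessenberg Schubert varieties. We show that, unlike Schubert varieties, they need not be normal or Cohen--Macaulay, and we give explicit examples in $\flag(\C^6)$ and $\flag(\C^7)$. More generally, every nonempty projective scheme is a fiber of a small resolution of an open subset of some Hessenberg Schubert variety. We deduce that odd local intersection cohomology occurs and that normalization does not restore the Cohen--Macaulay property. Weak normality fails as well. All of this happens in the banded Hessenberg varieties of De Mari and Shayman, for every choice of eigenvalues.
\end{abstract}

\keywords{Hessenberg varieties, Schubert varieties, normality, small resolutions}
\subjclass[2020]{Primary 14M15; Secondary 14B05, 14L30}
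\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Hessenberg varieties} first appeared in the work of De Mari and Shayman \cite{DS} on Hessenberg forms of a matrix, and De Mari, Procesi and Shayman \cite{DPS} extended them to all Lie types. This paper concerns the \emph{regular semisimple} ones of type $A$,
\[
\Hess(S,h)=\{V_\bullet\in\flag(\C^n)\mid SV_i\subset V_{h(i)}\text{ for all }i\}.
\]
Here $S$ is a diagonal matrix with distinct eigenvalues, and $h$ is a \emph{Hessenberg function}, that is, a nondecreasing map of $[n]=\{1,\dots,n\}$ to itself with $h(i)\ge i$. The variety $\Hess(S,h)$ is smooth, and it meets each opposite Schubert cell $\Omega_w^\circ$ in an affine space $\Omega_{w,h}^\circ$. The closure $\Omega_{w,h}$ of this affine space is called a \emph{Hessenberg Schubert variety}.

The local geometry of $\Omega_{w,h}$ is well understood at the two extremes. For $h=(2,3,\dots,n,n)$ the Hessenberg variety is a smooth toric variety, and every $\Omega_{w,h}$ is smooth. For $h=(n,\dots,n)$ one obtains the Schubert varieties, whose singularities are mild.

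\begin{theorem}[{\cite[Chapter 3]{BK}, \cite{KL}}]\label{thm:schubert}
Schubert varieties are normal and Cohen--Macaulay, they have rational singularities, and their local intersection cohomology vanishes in odd degrees.
\end{theorem}

For other $h$ much less is known. Harada and Precup \cite{HP} expressed the torus fixed points of $\Omega_{w,h}$ in terms of the Bruhat order, and left the description of the closure itself as an open problem. Cho, Huh and Park \cite{CHP} and Hong, Lee and Park \cite{HLP} determined when the intersection of a Schubert variety with $\Hess(S,h)$ is smooth, and obtained sufficient conditions for the smoothness of $\Omega_{w,h}$. These are the results closest to ours. For operators that are not regular semisimple, cell closures were studied for $h=(2,3,\dots,n,n)$ in \cite{IP,IPW}. In that generality the Hessenberg variety itself may fail to be normal; see \cite{AI}.

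The work above gives conditions for smoothness, but does not say what the singular points look like. To our knowledge, the following basic question has remained open for each of the four properties. Its counterpart for Springer fibers and the Cohen--Macaulay property appears in Tymoczko's list of problems \cite[\S6]{Ty}.

\begin{question}\label{q:main}
Which of the properties in Theorem~\ref{thm:schubert} hold for all Hessenberg Schubert varieties in regular semisimple Hessenberg varieties?
\end{question}

We prove that none of them does. All of our statements hold for every $S$. The first counterexamples need only the single condition $SV_1\subset V_2$.

\begin{thmx}[Theorem~\ref{thm:branches}]\label{thmx:A}
Let $h=(2,n,\dots,n)$ and $4\le m\le n-2$, and let
\[
w=[\,1,\ 2,\ m+1,\dots,n-1,\ 3,\dots,m-1,\ n,\ m\,]
\]
in one-line notation. Then $\Omega_{w,h}$ has $m-2$ analytic branches at the general point of a subvariety of codimension $n-m-1$. It is not normal, and if $m\le n-3$ it is not Cohen--Macaulay.
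\end{thmx}

Thus $\Omega_{125364,\,(2,6,\dots,6)}$ is not normal and $\Omega_{1256374,\,(2,7,\dots,7)}$ is not Cohen--Macaulay. The first of these contains a Whitney umbrella as a transversal slice; see Example~\ref{ex:umbrella}.

One might hope that the only defect is a gluing of well-behaved branches. Our main theorem shows that the singularities are in fact as varied as projective geometry.

\begin{thmx}[Theorem~\ref{thm:universal}]\label{thmx:B}
Let $Y$ be a nonempty projective scheme over $\C$. There exist $n$, a Hessenberg function $h$ taking only two values, and $w\in\mathfrak S_n$ such that an open subset of $\Omega_{w,h}$ has a small resolution with a scheme-theoretic fiber isomorphic to $Y$.
\end{thmx}

Suitable choices of $Y$ complete the answer to Question~\ref{q:main} and rule out its natural weakenings.

\begin{thmx}[Corollary~\ref{cor:consequences} and Proposition~\ref{prop:weak}]\label{thmx:C}
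\leavevmode
\begin{enumerate}
\item The rational cohomology of any projective variety is the local intersection cohomology of some $\Omega_{w,h}$ at some point.
\item The spectrum of any nonzero finite-dimensional commutative $\C$-algebra is a fiber of the normalization of some $\Omega_{w,h}$.
\item The normalization of some $\Omega_{w,h}$ is not Cohen--Macaulay and does not have rational singularities.
\item Some $\Omega_{w,h}$ is not weakly normal.
\end{enumerate}
\end{thmx}

These singularities persist in every Hessenberg function that contains ours as a pattern. In particular they occur in the family originally considered in \cite{DS}.

\begin{thmx}[Theorem~\ref{thm:banded}]\label{thmx:D}
Let $h(i)=\min\{i+d,n\}$. Some $\Omega_{w,h}$ is not normal if $4\le d\le n-5$, and some $\Omega_{w,h}$ is not Cohen--Macaulay if $5\le d\le n-6$. Any given $Y$ occurs as a fiber, as in Theorem~\ref{thmx:B}, once $d$ and $n-d$ are sufficiently large.
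\end{thmx}

We do not classify the pairs $(w,h)$ for which $\Omega_{w,h}$ is normal, and we do not claim that the values $n=6$ and $n=7$ are minimal.

The proofs use one family of resolutions. We project a flag along an $S$-stable subspace and record the limit of its image, which is a point of a smaller Hessenberg variety. This produces a tower of Grassmann bundles, in the spirit of Zelevinsky's resolutions of Schubert varieties \cite{Ze}. The Hessenberg condition forces the recorded subspaces to have the form $\langle v,Sv,\dots,S^kv\rangle$. A Schubert condition on such a subspace says that a matrix of linear forms in $v$ has rank one. To realize $Y$ by a condition of this kind we use the Veronese argument by which Reineke \cite{Re} realized projective varieties as quiver Grassmannians. See Hille \cite{Hi} for the case of schemes, and Ringel \cite{Ri} for the related realization inside an arbitrary wild quiver.

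Section~\ref{sec:prelim} collects what we need about cells and small resolutions. The resolutions are constructed in Section~\ref{sec:resolution}. Sections~\ref{sec:two} and~\ref{sec:fibers} compute their fibers and prove Theorems~\ref{thmx:A} and~\ref{thmx:B}. Theorems~\ref{thmx:C} and~\ref{thmx:D} are derived in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Subvarieties carry the reduced structure, whereas fibers of morphisms are scheme-theoretic. We write $[i,j]=\{i,i+1,\dots,j\}$, which is empty if $j<i$. For a subspace $D$, the symbol $S^{-1}D$ denotes its preimage under $S$.

\subsection{Hessenberg varieties and their cells}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. Their nonzero multiples are the eigenvectors of $S$. Let $\rho_j$ be the coordinate projection onto $\langle e_1,\dots,e_j\rangle$. The opposite Schubert cell of $w\in\mathfrak S_n$ is
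\begin{equation}\label{eq:cell}
\Omega_w^\circ=\bigl\{V_\bullet\in\flag(\C^n)\bigm| \dim\rho_j(V_i)=\#\{l\le i\mid w(l)\le j\}\text{ for all }i,j\bigr\}.
\end{equation}
We put $\Omega^\circ_{w,h}=\Omega_w^\circ\cap\Hess(S,h)$ and $\Omega_{w,h}=\overline{\Omega^\circ_{w,h}}$.

\begin{proposition}[\cite{DPS}]\label{prop:DPS}
The variety $\Hess(S,h)$ is smooth of pure dimension $\sum_i(h(i)-i)$. Each $\Omega^\circ_{w,h}$ is an affine space of codimension
\[
\ell_h(w)=\#\{(i,j)\mid i<j\le h(i),\ w(i)>w(j)\}.
\]
\end{proposition}

Call $h$ \emph{connected} if $h(i)>i$ for all $i<n$. In that case the identity is the only permutation with $\ell_h(w)=0$. Hence $\Hess(S,h)$ is irreducible and equals $\Omega_{\mathrm{id},h}$.

\subsection{Induced Hessenberg functions}\label{subsec:induced}

Fix $0<m<n$ and write
\[
\C^n=E\oplus K,\qquad E=\langle e_1,\dots,e_m\rangle,\qquad K=\langle e_{m+1},\dots,e_n\rangle,\qquad \rho=\rho_m .
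\]
For a subset $I=\{i_1<\dots<i_m\}$ of $[n]$, the \emph{induced Hessenberg function} $h_I$ on $[m]$ is given by
\[
h_I(s)=|I\cap[h(i_s)]|.
\]
We define $h_J$ likewise for the complement $J=\{j_1<\dots<j_{n-m}\}$, and we set
\[
C_I=\{V_\bullet\in\Hess(S,h)\mid \dim\rho(V_i)=|I\cap[i]|\text{ for all }i\}.
\]
A permutation $w$ with $w(I)=[m]$ corresponds to a pair $(w',w'')\in\mathfrak S_m\times\mathfrak S_{n-m}$ through $w'(s)=w(i_s)$ and $w''(s)=w(j_s)-m$.

We use the theorem of Bia{\l}ynicki-Birula \cite{BB} in the following form. Let $\C^*$ act on a smooth projective variety. Then the points whose limit as $z\to0$ lies in a given component of the fixed locus form a locally closed subvariety, and the limit map makes it a Zariski locally trivial bundle of affine spaces over that component.

\begin{lemma}\label{lem:induced}
The map $V_\bullet\mapsto\bigl((\rho(V_{i_s}))_s,\ (V_{j_s}\cap K)_s\bigr)$ is a locally trivial bundle of affine spaces
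\[
\gr\colon C_I\longrightarrow\Hess(S|_E,h_I)\times\Hess(S|_K,h_J).
\]
If $w(I)=[m]$, then $\gr^{-1}(\Omega_{w',h_I}\times\Omega_{w'',h_J})$ is a dense open subset of $\Omega_{w,h}$.
\end{lemma}

\begin{proof}
Let $z\in\C^*$ act trivially on $E$ and as the scalar $z$ on $K$. This action commutes with $S$, and
\[
\lim_{z\to0}z\cdot V_i=\rho(V_i)\oplus(V_i\cap K).
\]
A fixed flag has the form $V_i=E_{|I\cap[i]|}\oplus K_{|J\cap[i]|}$ for a unique $I$ and complete flags $E_\bullet$ in $E$ and $K_\bullet$ in $K$. Since $h$ is nondecreasing, it lies in $\Hess(S,h)$ exactly when $SE_s\subset E_{h_I(s)}$ and $SK_s\subset K_{h_J(s)}$ for all $s$. So the target of $\gr$ is a union of components of the fixed locus, $C_I$ is its attracting set, and $\gr$ is the limit map. This gives the first assertion.

We have $\rho_j(V_i)=\rho_j(\rho(V_i))$ for $j\le m$, and $\dim\rho_j(V_i)=\dim\rho(V_i)+\dim\rho_j(V_i\cap K)$ for $j>m$. By \eqref{eq:cell},
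\[
\Omega^\circ_{w,h}=\gr^{-1}(\Omega^\circ_{w',h_I}\times\Omega^\circ_{w'',h_J}).
\]
As $\gr$ is an open map, taking closures in $C_I$ gives $\Omega_{w,h}\cap C_I=\gr^{-1}(\Omega_{w',h_I}\times\Omega_{w'',h_J})$. The left side is open and dense in $\Omega_{w,h}$, because $C_I$ is locally closed and contains $\Omega^\circ_{w,h}$.
\end{proof}

\subsection{Small resolutions}

A \emph{resolution} of an irreducible variety $X$ is a projective birational morphism $\pi\colon R\to X$ from a smooth irreducible variety. It is \emph{small} if, for every $j\ge1$, the set of points whose fiber has dimension at least $j$ has codimension greater than $2j$. We do not assume that $X$ is normal.

For a small resolution, the direct image of $\Q_R[\dim X]$ is the intersection complex of $X$; see \cite[\S6.2]{GM}. The local intersection cohomology at $x$ is therefore
\begin{equation}\label{eq:IH}
IH^i_x(X;\Q)\cong H^i(\pi^{-1}(x);\Q).
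\end{equation}

We also recall Kempf's criterion \cite[Chapter I, \S3]{KKMS}. A normal variety $X$ with a resolution $f\colon R\to X$ has rational singularities if and only if $X$ is Cohen--Macaulay and $f_*\omega_R=\omega_X$. The next lemma is a standard consequence.

\begin{lemma}\label{lem:notCM}
Suppose that a small resolution of $X$ has a connected fiber $Y$ with $H^1(Y;\Z)\ne0$. Then the normalization $\widetilde X$ does not have rational singularities and is not Cohen--Macaulay.
\end{lemma}

\begin{proof}
The resolution factors through a resolution $f\colon R\to\widetilde X$. Since $Y$ is connected, it is a fiber of $f$ as a set. In the analytic topology we have $f_*\cO_R=\cO_{\widetilde X}$, so $\exp\colon f_*\cO_R\to f_*\cO_R^*$ is surjective. The exponential sequence then embeds $R^1f_*\Z$ in $R^1f_*\cO_R$. The first sheaf has $H^1(Y;\Z)$ as a stalk. Hence $R^1f_*\cO_R\neq0$, and the singularities are not rational.

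By smallness, the union of the positive-dimensional fibers of $f$ has codimension at least two in $R$. Outside this union $f$ is an isomorphism onto its image, by Zariski's main theorem. So $f_*\omega_R=\omega_{\widetilde X}$, and Kempf's criterion shows that $\widetilde X$ is not Cohen--Macaulay.
\end{proof}

\section{Resolutions of Hessenberg Schubert varieties}\label{sec:resolution}

In this section we attach a Hessenberg Schubert variety to six integers and resolve an open subset of it. The result is Theorem~\ref{thm:resolution}.

\subsection{The construction}

\begin{definition}\label{def:datum}
A \emph{datum} is a tuple of integers $(k,a,b,m;c,N)$ with
\[
1\le k<a\le b<m,\qquad k\le c,\qquad 2c\le N .
\]
Given a datum, we put $n=m+N$ and
\begin{align*}
(m_0,m_1,\dots,m_5)&=(0,\ k,\ k+1,\ a,\ b,\ m),\\
(n_0,n_1,\dots,n_5)&=(0,\ c,\ 2c,\ N+a-1,\ N+b,\ n).
\end{align*}
The inequalities imply $n_{j-1}<n_j$ and $0\le m_j-m_{j-1}\le n_j-n_{j-1}$ for all $j$. We define
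\[
h(i)=\begin{cases}2c&\text{if }i\le c,\\ n&\text{if }i>c,\end{cases}
\qquad\qquad
I=\bigcup_{j=1}^5\,[\,n_{j-1}+1,\ n_{j-1}+m_j-m_{j-1}\,].
\]
Finally, $w\in\mathfrak S_n$ is the permutation with $w(I)=[m]$ that is increasing on $I$ and on its complement.
\end{definition}

\begin{example}
For the datum $(1,2,3,4;1,2)$ we have $n=6$ and $(n_1,\dots,n_4)=(1,2,3,5)$. Hence $h=(2,6,6,6,6,6)$, $I=\{1,2,4,6\}$ and $w=125364$.
\end{example}

Fix a datum, and let $E$, $K$ and $\rho$ be as in Subsection~\ref{subsec:induced}, so that $\dim K=N$. Define
\[
\cX=\bigl\{F=(F_1\subset F_2\subset F_3\subset F_4\subset\C^n)\bigm|\dim F_j=n_j,\ \ F_2=F_1+SF_1,\ \ e_1,\dots,e_m\notin F_4\bigr\}.
\]
This is an open subset of a flag bundle over an open subset of $\Gr(c,\C^n)$, so it is smooth. The complete flags with $(V_{n_1},\dots,V_{n_4})\in\cX$ form an open subset $U$ of $\Hess(S,h)$. The projection
\[
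p\colon U\longrightarrow\cX
\]
is a locally trivial bundle whose fiber is a product of complete flag varieties.

Next consider the projective variety
\[
\cG=\bigl\{G=(G_1\subset G_2\subset G_3\subset G_4\subset E)\bigm|\dim G_j=m_j,\ \ SG_1\subset G_2\bigr\},
\]
in which consecutive terms may coincide. Let
\[
R=\{(G,F)\in\cG\times\cX\mid\rho(F_j)\subset G_j\text{ for }j=1,\dots,4\}
\]
be the zero scheme of the bundle maps $F_j\to E/G_j$. The second projection $\pi\colon R\to\cX$ is projective, so its image $\Sigma$ is closed in $\cX$. We also put
\[
Z=\{F\in\cX\mid\dim\rho(F_j)=m_j\text{ for }j=1,\dots,4\},\qquad Z_0=\{F\in\cX\mid F_1\subset K\subset F_3\}.
\]

The singular points we study lie in $Z_0$. A point of $Z_0$ has
\begin{equation}\label{eq:D}
F_3=D_3\oplus K,\qquad F_4=D_4\oplus K,
\end{equation}
where $D_3\subset D_4\subset E$ have dimensions $a-1$ and $b$, and $D_4$ contains no eigenvector of $S$. Every such pair $(D_3,D_4)$ occurs. Indeed, one may take $F_1$ to be
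\begin{equation}\label{eq:L}
L=\langle e_{m+1}+e_{m+2},\ \dots,\ e_{m+2c-1}+e_{m+2c}\rangle,
\end{equation}
for which $L+SL=\langle e_{m+1},\dots,e_{m+2c}\rangle$ has dimension $2c$.

\begin{theorem}\label{thm:resolution}
For every datum the following hold.
\begin{enumerate}
\item The morphism $\pi\colon R\to\Sigma$ is a resolution. The set $Z$ is open and dense in $\Sigma$, and $\pi$ is an isomorphism over $Z$.
\item The complement of $\pi^{-1}(Z)$ in $R$ has codimension at least $\min\{c-k+1,\ N-2c+k+1\}$.
\item We have $\Omega_{w,h}\cap U=p^{-1}(\Sigma)$.
\item For $F\in Z_0$ as in \eqref{eq:D}, the fiber $\pi^{-1}(F)$ is the subscheme of $\cG$ defined by $G_4=D_4$ and $G_3\supset D_3$.
\end{enumerate}
\end{theorem}

By (3), the open subset $\Omega_{w,h}\cap U$ is locally the product of $\Sigma$ and an affine space. Questions about its singularities may therefore be settled on $\Sigma$.

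\subsection{Proof of Theorem~\ref{thm:resolution}}

Let $\cG^\circ\subset\cG$ be the open subset on which $G_4$ contains no eigenvector of $S$. For $G\in\cG^\circ$ no nonzero subspace of $G_4$ is $S$-stable. Since $\dim G_2=\dim G_1+1$, it follows that
\begin{equation}\label{eq:G2}
G_2=G_1+SG_1\qquad\text{for }G\in\cG^\circ.
\end{equation}

\begin{lemma}\label{lem:G}
The variety $\cG$ is smooth and irreducible, and $\cG^\circ$ is nonempty.
\end{lemma}

\begin{proof}
The function $h_I$ equals $k+1$ on $[k]$ and $m$ elsewhere, so it is connected. The smooth irreducible variety $\Hess(S|_E,h_I)$ is the preimage of $\cG$ in $\flag(E)$. It is thus a locally trivial bundle over $\cG$, and the first assertion follows.

Identify $E$ with $\C[t]/(\chi)$, where $\chi$ is the characteristic polynomial of $S|_E$ and $S$ acts as $t$. Let $G_j$ consist of the polynomials of degree less than $m_j$. Then $G\in\cG$. As $b<m$, the operator $S$ raises the degree of every nonzero element of $G_4$, so $G\in\cG^\circ$.
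\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
(1) The condition $\rho(F_j)\subset G_j$ reads $F_j\subset G_j\oplus K$. For $j=4$ the two sides have the same dimension. So $F_4=G_4\oplus K$, and the requirement $e_1,\dots,e_m\notin F_4$ means that $G\in\cG^\circ$. The condition for $j=2$ follows from the one for $j=1$. A point of $R$, or a family of points, therefore amounts to three successive choices:
\begin{enumerate}
\item[(i)] a point $G\in\cG^\circ$;
\item[(ii)] a subspace $F_1\in\Gr(c,G_1\oplus K)$ such that $F_2=F_1+SF_1$ has dimension $2c$;
\item[(iii)] a hyperplane $F_3$ of $G_3\oplus K$ containing $F_2$.
\end{enumerate}
The requirement in (ii) is open, and for every $G$ it is met by the subspace $L$ of \eqref{eq:L}. Hence $R$ is a $\PP^{N+a-2c-1}$-bundle over a nonempty open subset of a Grassmann bundle over $\cG^\circ$. By Lemma~\ref{lem:G} it is smooth and irreducible.

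The map $F\mapsto((\rho(F_j))_j,F)$ is a morphism $Z\to R$, and it is inverse to $\pi$ over $Z$. In particular $Z\subset\Sigma$. On $\Sigma$ we have $\dim\rho(F_j)\le m_j$, so $Z$ is open in $\Sigma$. It is nonempty by the estimate (2), which we prove next.

(2) If $\rho(F_1)=G_1$, then $\rho(F_2)=G_2$ by \eqref{eq:G2}. So $\pi^{-1}(Z)$ is defined in $R$ by the two conditions $\rho(F_1)=G_1$ and $\rho(F_3)=G_3$.

In step (ii), the subspaces $F_1$ that do not surject onto $G_1$ form a Schubert variety of codimension $c-k+1$. Now suppose that $\rho(F_1)=G_1$. The hyperplane $F_3$ fails to surject onto $G_3$ exactly when it contains $K$, that is, when it contains $F_2+K=G_2\oplus K$. In step (iii) this defines a linear subspace of codimension $(N+k+1)-2c$. Both codimensions are positive, and (1) and (2) follow.

(3) Let $J$ be the complement of $I$. We saw that $h_I$ is connected. The function $h_J$ equals $2c-k-1$ on $[c-k]$ and $N$ elsewhere. If $c>k$, then $c\ge2$ and $2c-k-1>c-k$. So $h_J$ is connected too. Both $w'$ and $w''$ are identity permutations, and Lemma~\ref{lem:induced} gives $\Omega_{w,h}=\overline{C_I}$.

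We have $|I\cap[n_j]|=m_j$, so $C_I\cap U\subset p^{-1}(Z)$. For $V_\bullet\in p^{-1}(Z)$ and $n_{j-1}\le i\le n_j$,
\[
\dim\rho(V_i)\le\min\{m_{j-1}+i-n_{j-1},\ m_j\}=|I\cap[i]|.
\]
Equality holds for all $i$ when $V_\bullet$ is a general refinement of a point of $Z$. Thus $C_I\cap U$ is a nonempty open subset of $p^{-1}(Z)$, hence of $p^{-1}(\Sigma)$. The latter is irreducible and closed in $U$. Taking closures in $U$ proves (3).

(4) For $F\in Z_0$ we have $\rho(F_1)=\rho(F_2)=0$, $\rho(F_3)=D_3$ and $\rho(F_4)=D_4$. The equations of $R$ reduce to the stated ones.
\end{proof}

\section{The Hessenberg function $h=(2,n,\dots,n)$}\label{sec:two}

In this section we treat the simplest data, for which the resolution turns out to be the normalization. Let $4\le m\le n-2$ and $N=n-m$, and take the datum $(1,2,m-1,m;1,N)$. Then $h=(2,n,\dots,n)$ and $I=\{1,2\}\cup[N+2,n-2]\cup\{n\}$, so that
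\[
w=[\,1,\ 2,\ m+1,\dots,n-1,\ 3,\dots,m-1,\ n,\ m\,].
\]
Note that $G_2=G_3$ for every $G\in\cG$.

\begin{theorem}\label{thm:branches}
The variety $\Omega_{w,h}$ has $m-2$ analytic branches at the general point of a subvariety of codimension $n-m-1$. It is not normal, and if $m\le n-3$ it is not Cohen--Macaulay.
\end{theorem}

The proof rests on a complete description of the fibers of $\pi$.

\begin{lemma}\label{lem:fibers}
\leavevmode
\begin{enumerate}
\item The morphism $\pi$ is an isomorphism over $\Sigma\setminus Z_0$.
\item Every fiber of $\pi$ over $Z_0$ is finite and nonempty, and the general one has $m-2$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(G,F)\in R$. We always have $G_4=\rho(F_4)$. If $F_1\not\subset K$, then $G_1=\rho(F_1)$ and $G_2=G_1+SG_1$. If $K\not\subset F_3$, then $G_2=\rho(F_3)$, and $G_1=G_2\cap S^{-1}G_2$ because the plane $G_2$ is not $S$-stable. These formulas define inverse morphisms on two open sets that cover $\Sigma\setminus Z_0$.

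(2) Identify $E$ with $\C[t]/(\chi)$ as in Lemma~\ref{lem:G}. The hyperplane $D_4\subset E$ contains none of $e_1,\dots,e_m$. The diagonal torus of $E$ commutes with $S$ and acts transitively on such hyperplanes. So we may assume that $D_4=\C[t]_{\le m-2}$. Write $D_3=\langle f\rangle$.

By Theorem~\ref{thm:resolution}(4), a point of the fiber is a line $G_1=\langle g\rangle$ with $\deg g\le m-3$ and $f\in\langle g,tg\rangle$. Regard $f$ and $g$ as binary forms of degrees $m-2$ and $m-3$. The condition says that $g$ is the quotient of $f$ by a linear factor. So the points of the fiber correspond to the distinct zeros of $f$ in $\PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branches}]
By Theorem~\ref{thm:resolution}(3) it suffices to prove the assertions for $\Sigma$. By Lemma~\ref{lem:fibers} the resolution $\pi$ is finite. It is therefore the normalization of $\Sigma$, and the points of a fiber correspond to the analytic branches.

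The variety $Z_0$ is irreducible, and it lies in $\Sigma$ by Lemma~\ref{lem:fibers}(2). To compute its codimension, consider its preimage in $R$. The condition $F_1\subset K$ has codimension one in step (ii). Given this, we have $F_2\subset K$, and the condition $K\subset F_3$ has codimension $N-2$ in step (iii). So $Z_0$ has codimension $N-1=n-m-1$ in $\Sigma$. At its general point there are $m-2\ge2$ branches, and hence $\Sigma$ is not normal.

If $m\le n-3$, then $Z_0$ has codimension at least two, so $\Sigma$ is smooth in codimension one by Lemma~\ref{lem:fibers}(1). If $\Sigma$ were Cohen--Macaulay, it would be normal by Serre's criterion.
\end{proof}

\begin{example}\label{ex:umbrella}
Let $n=6$ and $m=4$, so that $w=125364$. We can write down an equation for the singularity. A three-dimensional torus acts simply transitively on the possible hyperplanes $\rho(F_4)$. So $\Sigma$ is the product of this torus and the slice on which $F_4=\C[t]_{\le2}\oplus K$.

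The points of $\cX$ with this $F_4$ have an open chart
\[
F_1=\langle g+e_5+se_6\rangle,\qquad F_3=F_1+SF_1+\langle f\rangle,
\]
where $s\ne0$, $g=g_0+g_1t$ and $f=f_0+f_1t+t^2$. Here $\rho(F_3)=\langle g,tg,f\rangle$. This space has dimension at most two exactly when
\[
g_0^2-f_1g_0g_1+f_0g_1^2=0.
\]
This irreducible hypersurface contains the slice of $\Sigma$ in the chart, and its points with $g\neq0$ lie in $Z$. So the two coincide. In the coordinates $x=g_0-f_1g_1/2$, $y=g_1$ and $z=f_1^2/4-f_0$, the equation becomes $x^2=y^2z$. Thus the eightfold $\Omega_{125364,h}$ has a point at which it is locally the product of the Whitney umbrella and $\C^6$.
\end{example}

\section{Projective schemes as fibers}\label{sec:fibers}

We now allow $k$ to be large. The aim of this section is the following theorem, which is proved in Subsection~\ref{subsec:proof}.

\begin{theorem}\label{thm:universal}
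Let $Y$ be a nonempty projective scheme over $\C$. There is a datum with the following property for every $S$: an open subset of the associated variety $\Omega_{w,h}$ has a small resolution with a fiber isomorphic to $Y$.
\end{theorem}

\subsection{Subspaces of vector-valued polynomials}

Let $W$ be a nonzero finite-dimensional vector space and let $k\ge1$. We write $W[t]_{\le j}$ for the space of polynomials of degree at most $j$ with coefficients in $W$, and $\PP(W)$ for the space of lines in $W$. Let
\[
P\subset\Gr(k,W[t]_{\le k-1})\times\Gr(k+1,W[t]_{\le k})
\]
be the closed subscheme of pairs $(G_1,G_2)$ with $G_1\subset G_2$ and $tG_1\subset G_2$.

\begin{lemma}\label{lem:krylov}
The morphism $\iota\colon\PP(W)\to P$ given by $\ell\mapsto(\ell[t]_{\le k-1},\ \ell[t]_{\le k})$ is an isomorphism of schemes.
\end{lemma}

\begin{proof}
The map is clearly injective. To see that it is surjective, let $(G_1,G_2)$ be a point of $P$. Let $\Lambda_j\subset W$ be the space of coefficients of $t^j$ in elements of $G_1\cap W[t]_{\le j}$. Define $\Lambda'_j$ in the same way from $G_2$. Put $l_j=\dim\Lambda_j$, with $l_{-1}=l_k=0$. Then $\sum_j l_j=k$ and $\Lambda_{j-1}+\Lambda_j\subset\Lambda'_j$. Hence
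\[
k+1=\sum_{j=0}^k\dim\Lambda'_j\ \ge\ \sum_{j=0}^k\max\{l_{j-1},l_j\}=k+\frac12\sum_{j=0}^k|l_j-l_{j-1}|\ \ge\ k+\max_j l_j .
\]
It follows that $l_0=\dots=l_{k-1}=1$ and that every $\Lambda'_j$ with $0\le j\le k$ is a line. Comparing dimensions gives $G_1=G_2\cap W[t]_{\le k-1}$.

Let $\ell=\Lambda_0=G_1\cap W$. If $t^{j-1}\ell\subset G_1$, then $t^j\ell\subset G_2$, and so $t^j\ell\subset G_1$ provided that $j\le k-1$. By induction $(G_1,G_2)=\iota(\ell)$.

A tangent vector to $P$ at $\iota(\ell)$ is a pair of linear maps
\[
\alpha\colon\ell[t]_{\le k-1}\to(W/\ell)[t]_{\le k-1},\qquad \beta\colon\ell[t]_{\le k}\to(W/\ell)[t]_{\le k}
\]
such that $\beta(v)=\alpha(v)$ and $\beta(tv)=t\alpha(v)$ for all $v\in\ell[t]_{\le k-1}$. For $A\in\ell$ these equations give $\beta(At^j)=t^j\beta(A)$ for $0\le j\le k$. The case $j=k$ forces $\beta(A)$ to be constant. So the tangent space is $\Hom(\ell,W/\ell)$, and the differential of $\iota$ is bijective.

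A proper injective morphism with injective differentials is a closed immersion. Thus $\iota$ identifies $\PP(W)$ with $P_{\mathrm{red}}$. Every tangent space of $P$ has dimension $\dim P$, so $P$ is smooth and in particular reduced.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}\label{subsec:proof}

We first present $Y$ by matrices of rank one, following the idea of \cite{Re}.

After a Veronese re-embedding, $Y$ is a closed subscheme of some $\PP^k$, $k\ge1$, defined by quadrics. Indeed, if $Y$ is defined by forms of degree $d$, then these become linear equations on the $d$th Veronese variety, which is itself defined by quadrics. A linear equation can be replaced by its products with all coordinates.

A quadric in $y\in\C^{k+1}$ is a linear form in the symmetric matrix $yy^{\mathsf T}$. Let $W$ be the space of symmetric matrices of size $k+1$ on which the linear forms attached to the equations of $Y$ vanish. The $2\times2$ minors of a generic symmetric matrix define the second Veronese embedding of $\PP^k$. Hence, as schemes,
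\begin{equation}\label{eq:Y}
Y\cong\{[A]\in\PP(W)\mid\text{all $2\times2$ minors of $A$ vanish}\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
\emph{The datum.} Let $r=\dim W\ge1$, and let $\varepsilon_0,\dots,\varepsilon_k$ be the standard basis of $\C^{k+1}$. Define
\[
\Phi\colon W[t]_{\le k}\to\C^{k+1},\qquad \Phi\Bigl(\sum_{j=0}^kA_jt^j\Bigr)=\sum_{j=0}^kA_j\varepsilon_j .
\]
For a line $\ell=\langle A\rangle$, the space $\Phi(\ell[t]_{\le k})$ is the column space of $A$. Let $Q$ be the image of $\Phi$ and let $q=\dim Q$, so that $1\le q\le k+1$. Put
\[
m=r(k+2),\qquad b=r(k+1),\qquad a=b-q+1,\qquad c=2k,\qquad N=4k .
\]
If $r\ge2$, then $a\ge k+2$. If $r=1$, then $W$ is spanned by a matrix of rank one because $Y$ is nonempty, so $q=1$ and $a=k+1$. The remaining inequalities in Definition~\ref{def:datum} are clear. Thus $(k,a,b,m;c,N)$ is a datum, and it does not depend on $S$.

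\smallskip
\emph{The point.} Factor the characteristic polynomial of $S|_E$ as $\chi_1\cdots\chi_r$ with $\deg\chi_i=k+2$. Then $E\cong\bigoplus_i\C[t]/(\chi_i)$, with $S$ acting as $t$. A basis of $W$ identifies this vector space with $W[t]_{\le k+1}$, and on $W[t]_{\le k}$ the operator $S$ is ordinary multiplication by $t$. Set
\[
D_4=W[t]_{\le k},\qquad D_3=\ker\Phi .
\]
These have dimensions $b$ and $a-1$. The space $D_4$ contains no eigenvector, since $S$ raises the degree of its nonzero elements. So
\[
x=(L,\ L+SL,\ D_3\oplus K,\ D_4\oplus K)
\]
is a point of $Z_0$.

\smallskip
\emph{The fiber.} We apply Theorem~\ref{thm:resolution}(4). The conditions $G_1\subset G_2\subset D_4$ and $SG_1\subset G_2$ force $G_1\subset D_4\cap S^{-1}D_4=W[t]_{\le k-1}$, also in families. So the scheme of flags $G$ with $SG_1\subset G_2$ and $G_4=D_4$ is a Grassmann bundle over $P$, whose fibers parametrize $G_3$. It is reduced by Lemma~\ref{lem:krylov}. It therefore agrees with the subscheme of the reduced variety $\cG$ defined by $G_4=D_4$.

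A subspace $G_3$ of dimension $a$ between $D_3$ and $D_4$ is the preimage under $\Phi$ of a line $\lambda\subset Q$. It contains $\langle A\rangle[t]_{\le k}$ exactly when all columns of $A$ lie in $\lambda$. Therefore
\begin{equation}\label{eq:fiber}
\pi^{-1}(x)\cong\{([A],\lambda)\in\PP(W)\times\PP(Q)\mid A(\C^{k+1})\subset\lambda\}.
\end{equation}
In $\PP(\Hom(\C^{k+1},Q))\times\PP(Q)$ the same incidence equations define a $\PP^k$-bundle over $\PP(Q)$. The first projection maps it isomorphically onto the Segre variety, whose ideal is generated by the $2\times2$ minors. Restricting this isomorphism over $\PP(W)$ and using \eqref{eq:Y}, we obtain $\pi^{-1}(x)\cong Y$. In particular $x\in\Sigma$.

\smallskip
\emph{Smallness.} Let $\Sigma'\subset\Sigma$ be the open set over which the fibers of $\pi$ have dimension at most $k$. It contains $x$, since $Y\subset\PP^k$. For $j\ge1$, let $\Sigma'_j\subset\Sigma'$ be the locus where the fiber has dimension at least $j$. It is empty unless $j\le k$. Its preimage is disjoint from $\pi^{-1}(Z)$, so it has codimension at least $k+1$ in $R$ by Theorem~\ref{thm:resolution}(2). Hence $\Sigma'_j$ has codimension at least $j+k+1>2j$.

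Thus $\pi$ is small over $\Sigma'$. Its base change along the locally trivial bundle $p$ is a small resolution of $p^{-1}(\Sigma')$, with fiber $Y$ over every point of $p^{-1}(x)$. By Theorem~\ref{thm:resolution}(3), the set $p^{-1}(\Sigma')$ is open in $\Omega_{w,h}$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Intersection cohomology and normalizations}

\begin{corollary}\label{cor:consequences}
Let $\Omega_{w,h}$ be attached to $Y$ by Theorem~\ref{thm:universal}, and let $\xi\in\Omega_{w,h}$ be a point with fiber $Y$.
\begin{enumerate}
\item We have $IH^i_\xi(\Omega_{w,h};\Q)\cong H^i(Y;\Q)$ for all $i$.
\item If $Y$ is finite, then the normalization of $\Omega_{w,h}$ is smooth over a neighborhood of $\xi$, and its fiber over $\xi$ is $Y$.
\item If $Y$ is a smooth connected curve of positive genus, then $IH^1_\xi(\Omega_{w,h};\Q)\ne0$. Moreover, the normalization of $\Omega_{w,h}$ is not Cohen--Macaulay and does not have rational singularities.
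\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) is \eqref{eq:IH}. If $Y$ is finite, the resolution is finite over a neighborhood of $\xi$, and there it is the normalization. This gives (2). Statement (3) follows from (1) and Lemma~\ref{lem:notCM}.
\end{proof}

\subsection{Weak normality}

A reduced complex space is \emph{weakly normal} if every continuous function on an open subset that is holomorphic at the smooth points is holomorphic. The Whitney umbrella has this property. We show that it fails when too many branches meet.

\begin{proposition}\label{prop:weak}
Let $Y\subset\PP^k$ be the set of $2^k$ reduced points defined by the quadrics $y_i^2=y_0^2$ for $1\le i\le k$. If $k$ is sufficiently large, the variety $\Omega_{w,h}$ constructed from $Y$ in Subsection~\ref{subsec:proof} is not weakly normal.
\end{proposition}

\begin{proof}
Suppose that $\Omega_{w,h}$ is weakly normal. Then so is $\Sigma$, by Theorem~\ref{thm:resolution}(3). We will find $2^k$ linearly independent vectors in the tangent space $T_x\cX$.

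Identify $Y$ with $\pi^{-1}(x)$. By \eqref{eq:fiber}, the point $y$ has
\[
G_1=\langle yy^{\mathsf T}\rangle[t]_{\le k-1},\qquad G_3=\Phi^{-1}(\langle y\rangle).
\]
So the flags $G$ and $G'$ of two distinct points of $Y$ satisfy
\begin{equation}\label{eq:separate}
G_1\cap G'_1=0,\qquad G_3\ne G'_3 .
\end{equation}
These conditions are open and $\pi$ is proper. Hence a sufficiently small analytic neighborhood $O$ of $x$ in $\Sigma$ satisfies $\pi^{-1}(O)=\bigsqcup_{y\in Y}O_y$, where $O_y$ is a neighborhood of $y$ and \eqref{eq:separate} holds on $O_y\times O_{y'}$ whenever $y\ne y'$. The sets $\pi(O_y)$ are closed in $O$ and cover it.

Suppose that $F\in\pi(O_y)\cap\pi(O_{y'})$ with $y\ne y'$. Then $\rho(F_1)=0$ and $\dim\rho(F_3)\le a-1$ by \eqref{eq:separate}. As $\dim F_3=N+a-1$, this means that $F\in Z_0$.

Steps (ii) and (iii) in the description of $R$ allow us to move $F_1$ out of $K$ to first order. So for each $y$ there are a tangent vector $v_y\in T_yR$ and a matrix entry $f_y$ of $\rho|_{F_1}$, taken in a local frame near $x$, such that $df_y(d\pi(v_y))=1$. The function $f_y$ vanishes on $Z_0$, and we may assume that it is defined on $O$.

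Define $\varphi_y$ on $O$ to be $f_y$ on $\pi(O_y)$ and zero on the other sets $\pi(O_{y'})$. By the above, $\varphi_y$ is well defined and continuous, and $\varphi_y\circ\pi$ is holomorphic. So $\varphi_y$ is holomorphic on $O\cap Z$, and hence at all smooth points by Riemann's extension theorem. By weak normality it is holomorphic, and so it extends to a neighborhood of $x$ in $\cX$. The extensions satisfy
\[
d\varphi_y(d\pi(v_{y'}))=\delta_{y,y'}.
\]
The vectors $d\pi(v_y)$ are therefore linearly independent, and $2^k\le\dim\cX\le n^2$.

On the other hand, $n=r(k+2)+4k$ with $r\le(k+1)(k+2)/2$, so $n$ is bounded by a polynomial in $k$. This is a contradiction for large $k$.
\end{proof}

\subsection{Banded Hessenberg varieties}

Finally we pass to other Hessenberg functions. Singularities are inherited from induced Hessenberg functions in the following sense.

\begin{proposition}\label{prop:pattern}
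Let $h$ be a Hessenberg function on $[n]$, let $I\subsetneq[n]$ have $m\ge1$ elements, and let $u\in\mathfrak S_m$. There exists $w\in\mathfrak S_n$ with the following property. For each point $\xi$ of $\Omega_{u,h_I}\subset\Hess(S|_E,h_I)$, an open subset of $\Omega_{w,h}$ is isomorphic to a neighborhood of $(\xi,0)$ in $\Omega_{u,h_I}\times\C^e$, for some $e\ge0$.
\end{proposition}

\begin{proof}
Choose $w$ with $w(I)=[m]$ and $w'=u$. By Lemma~\ref{lem:induced}, the set $\gr^{-1}(\Omega_{u,h_I}\times\Omega^\circ_{w'',h_J})$ is open in $\Omega_{w,h}$. It is a locally trivial bundle of affine spaces over the product of $\Omega_{u,h_I}$ and an affine space.
\end{proof}

\begin{theorem}\label{thm:banded}
Let $h(i)=\min\{i+d,n\}$ for $i\in[n]$.
\begin{enumerate}
\item If $4\le d\le n-5$, then some $\Omega_{w,h}$ is not normal.
\item If $5\le d\le n-6$, then some $\Omega_{w,h}$ is not Cohen--Macaulay.
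\item Let $Y$ be a nonempty projective scheme. If $d$ and $n-d$ are sufficiently large, then an open subset of some $\Omega_{w,h}$ has a small resolution with a fiber isomorphic to $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\nu>2c$, let $h^{c,\nu}$ be the Hessenberg function on $[\nu]$ that equals $2c$ on $[c]$ and $\nu$ elsewhere. Suppose that $d\ge\nu-2$ and $n-d\ge\nu-c$. Then
\[
I=[1,c]\ \cup\ [d-c+2,\ d+1]\ \cup\ [d+c+1,\ d+\nu-c]
\]
is a subset of $[n]$ with $\nu$ elements. For $i\le c$ we have $d+1\le h(i)\le d+c$, so $|I\cap[h(i)]|=2c$. For the other elements $i$ of $I$ we have $h(i)\ge\min\{2d-c+2,\,n\}\ge\max I$. Hence $h_I=h^{c,\nu}$.

Now apply Proposition~\ref{prop:pattern}. For (1) and (2), use Theorem~\ref{thm:branches} with $m=4$ and with $(c,\nu)=(1,6)$ and $(1,7)$, respectively. For (3), use Theorem~\ref{thm:universal}, and note that the product of a small resolution with an affine space is a small resolution with the same fibers.
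\end{proof}

The same argument places each example of Corollary~\ref{cor:consequences} and Proposition~\ref{prop:weak} in every banded Hessenberg variety with $d$ and $n-d$ sufficiently large.

\end{document}
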